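# A short proof that Hölder wild initial data for the Euler equations are dense

Claude

*Autonomous unpublished manuscript*

**Abstract.** Daneri and Székelyhidi proved that, for $\theta<1/5$, an $L^2$-dense set of initial data admits infinitely many admissible $C^\theta$ solutions of the three-dimensional Euler equations. We give a short self-contained proof, valid for all $\theta<1/3$. It uses a single iteration with two inductive bounds and does not prescribe the energy. A final section, not needed for this result, proves their h-principle for $\theta<1/3$, including the exact identity for the energy tensor.

## 1. Introduction

Consider weak solutions of
$$\partial_tv+\operatorname{div}(v\otimes v)+\nabla p=0,\qquad \operatorname{div}v=0 \tag{1.1}$$
on $\mathbb T^3=\mathbb R^3/\mathbb Z^3$. As in [DS], a solution is *admissible* if
$$\int_{\mathbb T^3}|v(x,t)|^2\,dx\le\int_{\mathbb T^3}|v(x,0)|^2\,dx\qquad\text{for every }t.$$
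A divergence-free field in $C^\theta$ is *wild in $C^\theta$* if it is the initial datum of infinitely many admissible solutions on $[0,1]$, each bounded in $C^\theta(\mathbb T^3)$ uniformly in time.

**Theorem A.** *Let $0<\theta<1/3$ and $T>0$. Every divergence-free field in $L^2(\mathbb T^3;\mathbb R^3)$ is an $L^2$-limit of divergence-free fields in $C^\theta$, each of which is the initial datum of continuum many admissible weak solutions in $C([0,T];C^\theta(\mathbb T^3))$.*

A *strict subsolution* consists of a smooth divergence-free field $\bar v$ and a smooth, symmetric, positive definite matrix field $\bar R$ such that $\partial_t\bar v+\operatorname{div}(\bar v\otimes\bar v+\bar R)$ is a gradient.

**Theorem B.** *Let $0<\theta<1/3$, and let $(\bar v,\bar R)$ be a strict subsolution on $\mathbb T^3\times[0,T]$. There are weak solutions $v_k\in C([0,T];C^\theta)$ such that $v_k\to\bar v$ and $v_k\otimes v_k\to\bar v\otimes\bar v+\bar R$ weakly-$\ast$ in $L^\infty(\mathbb T^3)$, uniformly in time, and*
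$$\int_{\mathbb T^3} v_k\otimes v_k\,dx=\int_{\mathbb T^3}(\bar v\otimes\bar v+\bar R)\,dx\qquad\text{for every }t.$$

### Previous results

Wild data for bounded solutions were shown to be dense by Székelyhidi and Wiedemann [SW]. The first Hölder wild data are due to Daneri [D]. For $\theta<1/5$, the density of wild data and Theorem B are Theorems 1.1 and 1.2 of Daneri and Székelyhidi [DS], whose proofs rely on the scheme of [BDIS].

After Isett's proof of Onsager's conjecture [I1], Buckmaster, De Lellis, Székelyhidi and Vicol [BDSV] proved Theorem B for $\theta<1/3$, with the last identity replaced by its trace. Building on this, Daneri, Runa and Székelyhidi [DRS] proved density of wild data for $\theta<1/3$.

Related results are due to Isett [I2], for $\theta<1/15$ with the local energy inequality, and to Cheskidov, Zeng and Zhang [CZZ], for admissible solutions in $C_tL^2_x$ from prescribed rough data.

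### What is new

The density proofs in [DS] and [DRS] run convex integration twice. The first run constructs the datum together with an "adapted subsolution", whose derivatives blow up at a prescribed rate as $t\to0$. The second run constructs the solutions. Both runs control the energy at every stage. We simplify this strategy and also the underlying scheme.

1. **One iteration, without energy control.** We construct solutions that coincide for a short time and then branch. We restart them at a time of maximal energy, which makes them admissible (Section 6).
2. **An explicit substitute for gluing.** Averaging along trajectories moves the stress into separated time intervals (Lemma 3). This needs no existence or stability theory for the Euler or linearized Euler equations, and no commutator estimate for singular integrals.
3. **No stationary phase.** We allow nonsymmetric stresses. The error made by the oscillatory perturbation is then given by one pointwise formula, (3.5).

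To my knowledge this proof is new, as is the full tensor identity in Theorem B for $1/5\le\theta<1/3$. The range of exponents in Theorem A is that of [DRS].

Several ideas are borrowed. The general method is due to De Lellis and Székelyhidi [DLS], and Lemma 1(b) to Nash [N]. Transported pipe ("Mikado") flows come from [DS], and separating the stress in time from [I1]. The mollification step and the use of vector potentials follow [CET, BDSV]. Temporal correctors appear in [BV, CL], and Giri and Radu [GR] repeat a linear correction finitely many times. Nonuniqueness through locality in time appears in [CDD], and through choices of signs in [I2]. No result of these papers is assumed below.

## 2. Notation and three identities

We work on tori $\mathbb T_P=\mathbb R^3/P\mathbb Z^3$ with $P\in\mathbb N$. We write $\langle f\rangle$ for the spatial average, $\|f\|$ for the supremum over space and time, and $D$ for spatial derivatives. Our conventions are $(Dv)_{ij}=\partial_jv_i$, $(\operatorname{div}S)_i=\partial_jS_{ij}$ and $(a\otimes b)_{ij}=a_ib_j$.

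Let $\mathbb P=\mathrm{Id}-\nabla\Delta^{-1}\operatorname{div}$. We write $f\equiv g$ if $f-g$ is the gradient of a periodic function. Set
$$\mathcal E(v)=\partial_tv+\operatorname{div}(v\otimes v).$$
A *pair* $(v,R)$ consists of a smooth divergence-free field and a smooth matrix field, **not necessarily symmetric**, such that $\mathcal E(v)+\operatorname{div}R\equiv0$.

Let $u,z$ be divergence-free and let $D_t=\partial_t+u\cdot\nabla$. Let $f$ be a vector field, $S$ a matrix field and $A$ an antisymmetric matrix field. Then $\operatorname{div}A$ is divergence-free, and the product rule gives
$$\mathcal E(u+z)=\mathcal E(u)+D_tz+z\cdot\nabla u+\operatorname{div}(z\otimes z),\tag{2.1}$$
$$D_t\operatorname{div}S=\operatorname{div}(D_tS-S\,Du^T),\tag{2.2}$$
$$\operatorname{div}(f\otimes\operatorname{div}A)=(\operatorname{div}A)\cdot\nabla f=\operatorname{div}(Df\,A).\tag{2.3}$$

## 3. Creating a positive stress

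**Lemma 1.** *(a) Let $k_1,\dots,k_J\in\mathbb Z^3\setminus\{0\}$, with repetitions allowed. There are $\psi_j\in C^\infty(\mathbb T^3)$ with disjoint supports such that $k_j\cdot\nabla\psi_j=0$, $\langle\psi_j\rangle=0$ and $\langle\psi_j^2\rangle=1$.*

*(b) Let $\mathcal K$ be a compact set of positive definite symmetric matrices. There are finitely many $k_j\in\mathbb Z^3\setminus\{0\}$ and smooth compactly supported functions $\gamma_j$ such that $B=\sum_j\gamma_j(B)^2\,k_j\otimes k_j$ for all $B\in\mathcal K$.*

*Proof.* (a) The closed curves $p_i+\mathbb Rk_i$ and $p_j+\mathbb Rk_j$ in $\mathbb T^3$ meet only if $p_i-p_j$ lies in the null set $\mathbb Rk_i+\mathbb Rk_j$. Choose the $p_j$ so that the curves are disjoint. Take for $\psi_j$ a suitable function of the distance to the $j$th curve, supported in a thin tube.

(b) Let $\kappa_1,\dots,\kappa_6$ be the vectors $e_i$ and $e_i+e_j$, $i<j$. Every symmetric matrix can be written as
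$$B=\sum_{l=1}^6c_l(B)\,\kappa_l\otimes\kappa_l$$
with $c_l$ linear. The convex cone generated by the matrices $k\otimes k$, $k\in\mathbb Z^3$, is dense in the semidefinite cone. Being convex, it contains every positive definite matrix.

Given $B_0\in\mathcal K$, the cone therefore contains $B_0-\eta\sum_l\kappa_l\otimes\kappa_l$ for small $\eta>0$. Adding $\sum_l(\eta+c_l(B-B_0))\kappa_l\otimes\kappa_l$ represents every $B$ near $B_0$ with smooth positive coefficients. Take their square roots, multiply by finitely many cutoffs with $\sum\chi^2=1$ on $\mathcal K$, and concatenate the lists of vectors. ∎

Let $u$ be smooth and divergence-free on $\mathbb T_P\times I$, where $I$ is a compact interval. Let $\Phi$ solve $D_t\Phi=0$ with $\Phi(x,t_0)=x$ for some $t_0\in I$, and put $F=(D\Phi)^{-1}$. Then
$$D_tD\Phi=-D\Phi\,Du,\qquad D_tF=Du\,F.$$
Given vectors $k_j$ as in Lemma 1(a) and smooth functions $b_j(x,t)$, set
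$$\xi_j=Fk_j,\qquad Q=\sum_jb_j^2\,\xi_j\otimes\xi_j.$$
If $D\Phi\,B\,D\Phi^T$ takes values in $\mathcal K$, and $k_j,\gamma_j$ come from Lemma 1(b), then for any scalar function $f$
$$b_j=f\,\gamma_j(D\Phi\,B\,D\Phi^T)\qquad\text{gives}\qquad Q=f^2B.\tag{3.1}$$

**Lemma 2.** *Suppose $M\ge1$ bounds the supremum norms of $Du$, $D\Phi$, $F$, $DF$, $b_j$, $Db_j$, $D^2b_j$ and $D_tb_j$. For each $\lambda\in\mathbb N$ there are smooth matrix fields $A,E$, supported in $\bigcup_j\operatorname{supp}b_j$, with $A$ antisymmetric, such that $w=\operatorname{div}A$ satisfies*
$$\mathcal E(u+w)=\mathcal E(u)+\operatorname{div}(Q+E),\tag{3.2}$$
$$\lambda\|A\|+\|w\|\le CM^3,\qquad\|Dw\|\le CM^4\lambda,\qquad\|E\|\le CM^6/\lambda.\tag{3.3}$$
*At every time, and for every $\varphi\in C^1(\mathbb T_P)$,*
$$|\langle\varphi w\rangle|+|\langle\varphi\,(w\otimes w-Q)\rangle|\le CM^6\lambda^{-1}\|\varphi\|_{C^1}.\tag{3.4}$$
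*The constant $C$ depends only on the list $(k_j)$, and $w$ is linear in $(b_j)$.*

*Proof.* Let $\omega$ be either $\psi_j$ or $\psi_j^2-1$. It has mean zero and $k_j\cdot\nabla\omega=0$. With $h=\Delta^{-1}\omega$, the antisymmetric field $\Omega=k_j\otimes\nabla h-\nabla h\otimes k_j$ satisfies $\operatorname{div}\Omega=\omega k_j$.

The columns $F_\alpha$ of $F$ are the pullbacks of the coordinate vector fields by the volume-preserving map $\Phi(\cdot,t)$. They are therefore divergence-free, and $F_\beta\cdot\nabla F_\alpha=F_\alpha\cdot\nabla F_\beta$. Since $\Omega$ is antisymmetric,
$$\operatorname{div}\big(\lambda^{-1}F\,\Omega(\lambda\Phi)F^T\big)=\lambda^{-1}\sum_{\alpha,\beta}F_\beta\cdot\nabla\big(\Omega_{\alpha\beta}(\lambda\Phi)F_\alpha\big)=\omega(\lambda\Phi)\,\xi_j.$$
Denote $\lambda^{-1}F\,\Omega(\lambda\Phi)F^T$ by $U_j$ when $\omega=\psi_j$, and by $V_j$ when $\omega=\psi_j^2-1$. These fields are antisymmetric and bounded by $CM^2/\lambda$. Moreover $\|DU_j\|\le CM^3$ and $D_tU_j=Du\,U_j+U_j\,Du^T$.

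Put $A=\sum_jb_jU_j$. Then $w=w_o+w_c$, where
$$w_o=\sum_jb_j\psi_j(\lambda\Phi)\,\xi_j,\qquad w_c=\sum_jU_j\nabla b_j.$$
Because the $\psi_j$ have disjoint supports,
$$w_o\otimes w_o-Q=\sum_j(b_j^2\xi_j)\otimes\operatorname{div}V_j.$$
Identities (2.1)–(2.3) now give (3.2) with
$$E=\sum_j(D_tb_j)\,U_j+2\,Du\,A+\sum_jD(b_j^2\xi_j)\,V_j+(w\otimes w-w_o\otimes w_o).\tag{3.5}$$

From the definitions,
$$\|w_o\|\le CM^2,\quad\|Dw_o\|\le CM^3\lambda,\quad\|w_c\|\le CM^3/\lambda,\quad\|Dw_c\|\le CM^4.\tag{3.6}$$
Each term of (3.5) is thus at most $CM^6/\lambda$, and (3.3) follows. For (3.4), use the same bound on $w\otimes w-w_o\otimes w_o$, and integrate by parts once in $\operatorname{div}A$ and $\operatorname{div}V_j$. ∎

## 4. One stage, at unit scale

Fix an integer $m\ge11$ with
$$\theta<\frac m{3m+32}.\tag{4.1}$$
In this section $q$ is an integer that is large in terms of $m$, and
$$N=N_q=2^{2q+1},\qquad P=2^{(3m+32)q^2}.$$
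We work on $\mathbb T_P\times[0,T']$ with $T'\in\mathbb N$. The intervals $I_n=[n/N,(n+1)/N]$ are called *slots*. Let $g(t)=g_0(Nt)$, where $g_0$ is a fixed smooth 1-periodic function supported in $(\frac13,\frac23)+\mathbb Z$, with $\int_0^1g_0^2=1$.

We write
$$f=\mathcal O(r)\quad\text{if}\quad\|D^kf\|\le q^{C_k}\,r\ \text{ for every }k\ge0,$$
where $C_k$ depends only on $k$ and $m$. No time derivatives are involved. Any fixed power of $q$ is $o(N)$. The notation respects sums, products and spatial derivatives. We need two further rules.

**Singular integrals.** The operators $\partial_i\partial_j\Delta^{-1}$ preserve $\mathcal O(r)$. Indeed, the Green function of $\mathbb T_P$ satisfies $|D^2\mathcal G(y)|\le C|y|^{-3}$ on $[-P/2,P/2]^3$, with $C$ independent of $P$ by scaling. Hence
$$|\partial_i\partial_j\Delta^{-1}f(x)|=\Big|\int\partial_i\partial_j\mathcal G(y)\,\big(f(x-y)-f(x)\big)\,dy\Big|\le C(\|f\|+\|Df\|)\log P,$$
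and $\log P\le Cq^2$. Apply this to each derivative of $f$.

In particular, for a matrix field $S$ define
$$\mathcal R_\pm S=Dy\pm Dy^T,\qquad y=\Delta^{-1}\mathbb P\operatorname{div}S.$$
These operators preserve $\mathcal O(r)$. The field $\mathcal R_+S$ is symmetric, $\mathcal R_-S$ is antisymmetric, and both have divergence $\mathbb P\operatorname{div}S$.

**Flows.** Let $Du=\mathcal O(1)$, and let $X$ be the flow map of $u$ between two times at most $2/N$ apart. Then $DX=\mathrm{Id}+\mathcal O(1/N)$. Indeed, $\frac d{dt}DX=Du(X)DX$. For $k\ge2$, $\frac d{dt}D^kX$ equals $Du(X)D^kX$ plus a polynomial in derivatives of $Du$ and in $DX,\dots,D^{k-1}X$. Since $\|Du\|\le N$, the claim follows from Grönwall's inequality and induction on $k$. Consequently, composition with $X$ preserves $\mathcal O(r)$.

The next lemma moves a stress into the middle of the slots, up to an error that is smaller by a factor $N$.

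**Lemma 3.** *Let $u$ be smooth and divergence-free with $Du=\mathcal O(1)$. Let $\Sigma=\mathcal O(r)$ be a smooth matrix field, with $r\le1$. There exist*

- *a smooth antisymmetric $A=\mathcal O(r/N)$ and a smooth $\Sigma'=\mathcal O(r/N)$,*
- *on each slot, a smooth symmetric $H=\mathcal O(r)$ with $(\partial_t+u\cdot\nabla)H=0$,*

*such that $z=\operatorname{div}A$ satisfies*
$$\mathcal E(u+z)+\operatorname{div}(g^2H+\Sigma')\equiv\mathcal E(u)+\operatorname{div}\Sigma.$$
*On each slot, these fields depend only on the restrictions of $u$ and $\Sigma$ to that slot.*

*Proof.* Replacing $\Sigma$ by $\mathcal R_+\Sigma$, we may assume that it is symmetric. Let $X(s)=X(s;x,t)$ be the trajectory of $u$ through $x$ at time $t$. For $t\in I_n$ set
$$H(x,t)=N\int_{I_n}\Sigma(X(s),s)\,ds,\qquad S(x,t)=\int_{n/N}^t(\Sigma-g^2H)(X(s),s)\,ds.$$
Then $H=\mathcal O(r)$, $D_tH=0$ and $S=\mathcal O(r/N)$.

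Since $g^2$ has average 1 on $I_n$, the field $S$ vanishes at both ends of $I_n$. It therefore solves $D_tS=\Sigma-g^2H$ on the whole time interval. The right side is smooth, because $g$ vanishes near the ends of the slots, so $S$ is smooth.

Put $A=\mathcal R_-S$ and $\tilde S=S-(\Delta^{-1}\operatorname{div}\operatorname{div}S)\,\mathrm{Id}$. Both are $\mathcal O(r/N)$, and $z=\operatorname{div}A=\operatorname{div}\tilde S$. The difference $D_t\tilde S-D_tS$ is a scalar function times $\mathrm{Id}$, so its divergence is a gradient. By (2.2) and (2.3),
$$D_tz\equiv\operatorname{div}(\Sigma-g^2H-\tilde S\,Du^T),\qquad z\cdot\nabla u=\operatorname{div}(Du\,A).$$
By (2.1), the lemma holds with $\Sigma'=\tilde S\,Du^T-Du\,A-z\otimes z$. ∎

The constants in the conclusion of Lemma 3 depend on those in its hypothesis. We apply it only $2m+1$ times in a stage, and each stage starts from the same two bounds, so constants do not accumulate.

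**Proposition 4.** *Let $(v,R)$ be a pair on $\mathbb T_P\times[0,T']$ with $\|Dv\|\le1$ and $\|R\|\le1$. Choose a sign $\epsilon_n=\pm1$ for each slot. There is a pair $(v^+,R^+)$ with*
$$\|v^+-v\|\le N^{10},\qquad\|Dv^+\|\le N^{2m+32},\qquad\|R^+\|\le N^{-2m},\tag{4.2}$$
*and with the following properties.*

*(i) Its restriction to $I_n$ depends only on $\epsilon_n$ and on the restriction of $(v,R)$ to $I_n$.*

*(ii) Reversing $\epsilon_n$ changes $v^+$ by at least 1 at some point of $\mathbb T_P\times I_n$.*

*Proof.* **Step 1: mollify.** Let $\phi\ge0$ be a fixed radial mollifier in space, supported in the unit ball. Then
$$u_0=v*\phi,\qquad\Sigma_0=R*\phi+\big[(v\otimes v)*\phi-u_0\otimes u_0\big]$$
form a pair, with $\|u_0-v\|\le1$ and $Du_0=\mathcal O(1)$.

The bracket is unchanged when a constant vector is subtracted from $v$. To bound it and its derivatives at $(x,t)$, we may thus assume $v(x,t)=0$. Then $|v(\cdot,t)|\le1$ on the unit ball about $x$. Hence $\Sigma_0=\mathcal O(1)$.

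**Step 2: move the stress.** Let $K=2m+1$. For $i=0,\dots,K-1$, apply Lemma 3 to $u_i,\Sigma_i$ with $r=N^{-i}$. Call the outputs $z_i,H_i,\Sigma_{i+1}$, and put $u_{i+1}=u_i+z_i$. With $u=u_K$ and $H=\sum_iH_i$, the identities add up to
$$\mathcal E(u)+\operatorname{div}(g^2H+\Sigma_K)\equiv0,\qquad\Sigma_K=\mathcal O(N^{-2m-1}).\tag{4.3}$$
We have $u-u_0=\mathcal O(1/N)$ and $H=\mathcal O(1)$. From now on $D_t=\partial_t+u\cdot\nabla$. On each slot,
$$D_tH=\sum_i(u-u_i)\cdot\nabla H_i=\mathcal O(1).$$

**Step 3: cancel the stress.** On $I_n$, define $\Phi$ as in Section 3 with $t_0=n/N$. Use (3.1) with
$$\mathcal K=\{B=B^T:|B-\mathrm{Id}|\le\tfrac12\},\qquad f=\epsilon_nN^{1/2}g,\qquad B=\mathrm{Id}+H/N.$$
This is allowed because $D\Phi\,B\,D\Phi^T=\mathrm{Id}+\mathcal O(1/N)$. It gives
$$Q=g^2(N\,\mathrm{Id}+H),\qquad b_j=\mathcal O(N^{1/2}),\qquad D_tb_j=\mathcal O(N^{3/2}).$$
So Lemma 2 applies with $M=N^3$. Take $\lambda=N^{2m+19}$.

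The resulting fields vanish near the ends of each slot, so they define smooth fields $w,E$ on the whole time interval. They satisfy
$$\|w\|\le CN^9,\qquad\|Dw\|\le CN^{2m+31},\qquad\|E\|\le CN^{-2m-1}.\tag{4.4}$$
Since $\operatorname{div}Q=\operatorname{div}(g^2H)$, equations (3.2) and (4.3) show that
$$v^+=u+w,\qquad R^+=\Sigma_K-E$$
form a pair. It satisfies (4.2) for large $q$.

Every step acts slot by slot, which proves (i). Reversing $\epsilon_n$ replaces $w$ by $-w$ on $I_n$ and leaves $u$ unchanged. At a time in $I_n$ with $g^2\ge1$, (3.4) gives $\langle|w|^2\rangle\ge\langle\operatorname{tr}Q\rangle-1\ge1$. This proves (ii). ∎

## 5. A branching family of solutions

**Proposition 5.** *Let $(\bar v,\bar R)$ be a strict subsolution on $\mathbb T^3\times[0,T_*]$, with $T_*\in\mathbb N$, and let $s\in\{\frac12,\frac14,\frac18,\dots\}$. For every large $q_0$ there are weak solutions $v^\sigma\in C([0,T_*];C^\theta)$, indexed by the sign sequences $\sigma=(\sigma_q)_{q\ge q_0}$, with these properties.*

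*(a) They coincide on $[0,s]$ and are pairwise distinct on $[s,2s]$.*

*(b) As $q_0\to\infty$, we have $v^\sigma\to\bar v$ and $v^\sigma\otimes v^\sigma\to\bar v\otimes\bar v+\bar R$ weakly-$\ast$ in $L^\infty(\mathbb T^3)$, uniformly in $t$ and $\sigma$.*

*Proof.* Let $a_q=2^{-mq^2}$ and $L_q=2^{(2m+32)q^2}$, so that
$$a_{q+1}=N_q^{-m}a_q,\qquad L_{q+1}=N_q^{2m+32}L_q.$$
We construct pairs $(v_q,R_q)$ on $\mathbb T^3\times[0,T_*]$, for $q\ge q_0$, with
$$\|Dv_q\|\le L_q,\qquad\|R_q\|\le a_q^2.\tag{5.1}$$

**Start.** Apply Lemma 2 to $u=\bar v$ on the whole interval $[0,T_*]$, with $Q=\bar R$. This $Q$ has the form (3.1), with $f=1$ and $\mathcal K$ the range of $D\Phi\,\bar R\,D\Phi^T$. The bound $M$ does not depend on $q_0$. Take $\lambda=2^{(2m+1)q_0^2}$.

Then $(v_{q_0},R_{q_0})=(\bar v+w,-E)$ is a pair, with $\|Dv_{q_0}\|\le C\lambda$ and $\|R_{q_0}\|\le C/\lambda$. So (5.1) holds for large $q_0$. By (3.3) and (3.4), the fields $v_{q_0}$ are uniformly bounded and have the convergence properties in (b).

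**Step.** Given $(v_q,R_q)$, let $P=L_q/a_q$. The fields
$$a_q^{-1}v_q(x/P,t/L_q),\qquad a_q^{-2}R_q(x/P,t/L_q)\tag{5.2}$$
form a pair satisfying the hypotheses of Proposition 4. In the original time variable the slots have dyadic length $1/(N_qL_q)$, so $s$ is an endpoint of a slot.

Apply Proposition 4 with the sign $+1$ on the slots in $[0,s]$ and the sign $\sigma_q$ on all others. Undoing the scaling gives (5.1) for $q+1$, and
$$\|v_{q+1}-v_q\|\le N_q^{10}a_q.\tag{5.3}$$

**Limit.** By interpolation,
$$\sup_t\|v_{q+1}-v_q\|_{C^\theta}\le C(N_q^{10}a_q)^{1-\theta}L_{q+1}^\theta\le2^{-(m-(3m+32)\theta)q^2+Cq}.$$
This is summable by (4.1). Hence $v_q$ converges in $C([0,T_*];C^\theta)$ to a field $v^\sigma$. Since $R_q\to0$ uniformly, $v^\sigma$ solves (1.1). By (5.3), $\|v^\sigma-v_{q_0}\|\to0$ uniformly in $\sigma$ as $q_0\to\infty$, which proves (b).

By Proposition 4(i), the restriction of $v^\sigma$ to $[0,s]$ does not depend on $\sigma$. Suppose two sequences first differ at the index $q$. By Proposition 4(ii), the corresponding fields $v_{q+1}$ differ by at least $a_q$ somewhere in $\mathbb T^3\times[s,2s]$. The later stages change this difference by at most
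$$2\sum_{p>q}N_p^{10}a_p\le CN_q^{10-m}a_q<a_q.$$
This proves (a). ∎

## 6. Proof of Theorem A

It suffices to approximate a divergence-free trigonometric polynomial $U_0$. Fix $\varepsilon>0$ and an integer $T_*\ge T+1$.

**A subsolution.** Let $\Pi$ be the projection onto the frequencies in $[-n,n]^3$. Let $\mathcal F$ be the product Fejér kernel with frequencies in this cube. Thus $\mathcal F\ge0$, $\int\mathcal F=1$ and $\mathcal F*\Pi f=\mathcal F*f$. Choose $n$ so large that $\Pi U_0=U_0$ and $\|\mathcal F*U_0-U_0\|_{L^2}<\varepsilon$.

The finite-dimensional ODE
$$\partial_tU+\Pi\,\mathbb P\operatorname{div}(U\otimes U)=0,\qquad U(0)=U_0,$$
conserves $\|U\|_{L^2}$, so it has a global smooth solution. Set
$$\bar v=\mathcal F*U,\qquad\bar R=\mathcal F*(U\otimes U)-\bar v\otimes\bar v+\frac{\varepsilon}{3(1+t)}\,\mathrm{Id}.$$
Convolving the ODE with $\mathcal F$ shows that $(\bar v,\bar R)$ is a pair. By Jensen's inequality $\bar R$ is positive definite. The total energy
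$$\bar e(t)=\langle|\bar v|^2+\operatorname{tr}\bar R\rangle=\|U_0\|_{L^2}^2+\frac\varepsilon{1+t}$$
is strictly decreasing.

Choose $s=2^{-j}$, $j\ge1$, so small that $2s\le T$ and $\|\bar v(t)-U_0\|_{L^2}\le\varepsilon$ on $[0,s]$. Put
$$\eta=\tfrac12\big(\bar e(0)-\bar e(s)\big)\in(0,\varepsilon).$$
Proposition 5, with $q_0$ large, gives solutions such that for all $t$ and $\sigma$,
$$\big|\,\|v^\sigma(t)\|_{L^2}^2-\bar e(t)\big|\le\eta,\qquad|\langle(v^\sigma(t)-\bar v(t))\cdot U_0\rangle|\le\eta.\tag{6.1}$$

**Restart at the maximum of the energy.** On $[0,s]$ the solutions coincide and their energy is continuous. Let $t_0$ maximize it on this interval, and put $v^\circ=v^\sigma(t_0)\in C^\theta$. Neither $t_0$ nor $v^\circ$ depends on $\sigma$. For $t\ge s$,
$$\|v^\sigma(t)\|_{L^2}^2\le\bar e(s)+\eta=\bar e(0)-\eta\le\|v^\sigma(0)\|_{L^2}^2\le\|v^\circ\|_{L^2}^2.$$
For $t_0\le t\le s$ the same bound holds by the choice of $t_0$.

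Thus the fields $v^\sigma(\cdot,t_0+t)$, $0\le t\le T$, are admissible solutions with initial datum $v^\circ$. They are pairwise distinct, because $[s,2s]\subset[t_0,t_0+T]$. Finally, (6.1) gives
$$\|v^\circ-U_0\|_{L^2}^2=\|v^\circ\|_{L^2}^2-\|U_0\|_{L^2}^2-2\langle(v^\circ-U_0)\cdot U_0\rangle\le4\varepsilon+2\varepsilon\|U_0\|_{L^2}.$$
Since $\varepsilon$ is arbitrary, Theorem A is proved. ∎

## 7. Supplement: the h-principle

Proposition 5 already gives Theorem B except for the exact integral identity. To obtain it we add a second perturbation at each stage. As in [BDSV], it acts also at the times where the stress vanishes. We first need to compare the energy tensors of two pairs.

**Lemma 6.** *Let $(v,R)$ and $(v+z,\tilde R)$ be pairs on $\mathbb T_P$, where $z=\operatorname{div}A$ and $A$ is antisymmetric. Let $Z(t)=\langle(v+z)\otimes(v+z)-v\otimes v\rangle$. Then, with an absolute constant $C$,*
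$$|Z-\langle z\otimes z\rangle|\le C\|A\|\|Dv\|,$$
$$|Z'|\le C\Big(\|R\|\|Dv\|+\big(\|\tilde R\|+\|A\|\|Dv\|\big)\big(\|Dv\|+\|Dz\|\big)+\|z\|\|z\cdot\nabla z\|\Big).$$

*Proof.* The first bound follows from $\langle v\otimes z\rangle=-\langle Dv\,A^T\rangle$.

Fix a constant symmetric matrix $B$ with $|B|\le1$. For divergence-free $a,b,c$ put $\pi_a=\Delta^{-1}\operatorname{div}(Ba)$ and
$$\Gamma(a,b,c)=\langle\nabla\pi_a\cdot(b\cdot\nabla c)\rangle=-\langle\pi_a\operatorname{tr}(Db\,Dc)\rangle.$$
This is symmetric in $b,c$. Test the equation for $(v,R)$ with $\mathbb P(Bv)=Bv-\nabla\pi_v$. Since $\langle Bv\cdot(v\cdot\nabla v)\rangle=0$, we get
$$\tfrac12\tfrac d{dt}\langle Bv\cdot v\rangle=\Gamma(v,v,v)+\langle D\mathbb P(Bv):R\rangle.$$
By Plancherel's theorem the last term is at most $C\|Dv\|\|R\|$ in absolute value. The same applies to the other pair. The two cubic terms differ by
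$$\Gamma(v,z,2v+z)+\Gamma(z,v,v+2z)+\Gamma(z,z,z).$$
By (2.3), this equals
$$-\langle D^2\pi_v:D(2v+z)\,A\rangle-\langle\pi_z\operatorname{tr}(Dv\,D(v+2z))\rangle+\langle\nabla\pi_z\cdot(z\cdot\nabla z)\rangle.$$
By Plancherel's theorem, the root mean squares of $D^2\pi_v$, $\pi_z$ and $\nabla\pi_z$ are at most $C\|Dv\|$, $C\|A\|$ and $C\|z\|$ respectively. The Cauchy–Schwarz inequality finishes the proof. ∎

The field $w$ of Lemma 2 also satisfies
$$\|w\cdot\nabla w\|\le CM^7.\tag{7.1}$$
Indeed, $\xi_j\cdot\nabla[\psi_j(\lambda\Phi)]=0$, so $w_o\cdot\nabla w_o=\sum_j\psi_j^2(\lambda\Phi)\,b_j\xi_j\cdot\nabla(b_j\xi_j)$. The remaining terms are bounded by (3.6).

**Proposition 7.** *In Proposition 4, assume also that $|\langle v\rangle|\le P$. Let $\Theta(t)$ be a smooth symmetric matrix function such that $G=\Theta-\langle v\otimes v\rangle$ satisfies*
$$|G-N^2\mathrm{Id}|\le1,\qquad|G'|\le1.$$
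*Then there is a pair $(v^+,R^+)$ satisfying (4.2) and $\langle v^+\rangle=\langle v\rangle$, such that $G^+=\Theta-\langle v^+\otimes v^+\rangle$ satisfies*
$$|G^+-16N^{2-2m}\mathrm{Id}|\le N^{-2m},\qquad|(G^+)'|\le N^{32}.$$

*Proof.* Keep Steps 1 and 2 of Proposition 4. Since $\phi$ is radial, the Newtonian potential $h$ with $\Delta h=\phi-\delta_0$ is integrable and compactly supported. Moreover,
$$u_0-v=\operatorname{div}\big(h*(Dv-Dv^T)\big).$$
Together with Lemma 3, this shows that $u-v$ is the divergence of an antisymmetric field bounded by $q^C$. By Lemma 6, $\bar G=\Theta-\langle u\otimes u\rangle$ satisfies $\bar G-N^2\mathrm{Id}=\mathcal O(1)$ and $\bar G'=\mathcal O(1)$. Put
$$\mu(t)=\bar G-(N^2+16N^{2-2m})\,\mathrm{Id}-g^2\langle N\,\mathrm{Id}+H\rangle.$$
Since $\frac d{dt}\langle H\rangle=\langle D_tH\rangle$, we have $\mu=\mathcal O(N)$ and $\mu'=\mathcal O(N^2)$.

Apply Lemma 1(a) to two copies of $\kappa_1,\dots,\kappa_6$, and compose the twelve functions with $x\mapsto x/P$. For $1\le l\le 6$, let $\zeta_{n,l}$ be the first six functions when $n$ is even, and the other six when $n$ is odd. With $c_l$ as in the proof of Lemma 1, set
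$$Y_n=\sum_{l=1}^6\zeta_{n,l}^2\Big(\frac{N^2}6\,\mathrm{Id}+c_l(\mu)\,\kappa_l\otimes\kappa_l\Big).$$
Then $\operatorname{div}Y_n\equiv0$ and $\langle Y_n\rangle=N^2\mathrm{Id}+\mu$.

Choose smooth $\chi_n(t)$, supported within distance $1/(4N)$ of $I_n$, with $\sum_n\chi_n^2=1$ on $[0,T']$ and $|\chi_n'|\le CN$. In Step 3, work on these enlarged slots and replace $Q$ by
$$Q_n=\mathbf 1_{I_n}\,g^2(N\,\mathrm{Id}+H)+\chi_n^2Y_n.$$
This is a sum of seven terms $f^2B$, each with
$$B=\mathrm{Id}+\mathcal O(1/N),\qquad D_tB=\mathcal O(1),\qquad f=\mathcal O(N),\qquad\|D_tf\|\le q^CN^2.$$
The last bound uses $\|u\|\le q^CP$ and $\|D\zeta_{n,l}\|\le C/P$. Apply (3.1) to each term and concatenate the seven lists. Lemma 2 then applies, again with $M=N^3$ and $\lambda=N^{2m+19}$, and gives fields $A_n,w_n,E_n$.

Amplitudes with different $n$ have disjoint supports. Indeed, nonadjacent enlarged slots are disjoint, $\chi_{n\pm1}$ vanishes on the middle third of $I_n$, and the functions $\zeta$ of opposite parity have disjoint supports. Hence the sums $A,w,E$ satisfy (3.2)–(3.4), (4.4) and (7.1) with $Q=\sum_nQ_n$. By construction,
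$$\operatorname{div}Q\equiv\operatorname{div}(g^2H),\qquad\langle Q\rangle=\bar G-16N^{2-2m}\mathrm{Id}.$$

As before, $(v^+,R^+)=(u+w,\Sigma_K-E)$ is a pair satisfying (4.2). No step changes the mean velocity. Apply Lemma 6 to $(u,g^2H+\Sigma_K)$ and $(v^+,R^+)$. Using $\|A\|+\|R^+\|\le q^CN^{-2m-1}$, together with (3.4), (4.4) and (7.1), we obtain
$$|G^+-16N^{2-2m}\mathrm{Id}|\le q^CN^{-2m-1},\qquad|(G^+)'|\le q^CN^{30}.$$
These imply the claimed bounds for large $q$. ∎

*Proof of Theorem B.* The scaling $(v,R)\mapsto(Tv(x,Tt),T^2R(x,Tt))$ reduces the problem to $T=1$. Let $\Theta=\langle\bar v\otimes\bar v+\bar R\rangle$. Repeat the construction in Proposition 5, requiring in addition that $G_q=\Theta-\langle v_q\otimes v_q\rangle$ satisfy
$$|G_q-N_q^2a_q^2\,\mathrm{Id}|\le a_q^2,\qquad|G_q'|\le a_q^2L_q.\tag{7.2}$$

At the start, use $Q=\bar R-N_{q_0}^2a_{q_0}^2\mathrm{Id}$. This has the same divergence as $\bar R$ and tends to $\bar R$, so $\mathcal K$ and $M$ can be chosen independently of large $q_0$. Lemmas 2 and 6, with (7.1), bound the left sides of (7.2) by $C/\lambda$ and $C$. Since $\lambda a_{q_0}^2\to\infty$ and $a_{q_0}^2L_{q_0}\to\infty$, (7.2) holds at $q_0$.

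At each step, use Proposition 7 in place of Proposition 4. Under the scaling (5.2), its hypotheses on $G$ are (7.2) at $q$. Its conclusions on $G^+$ are (7.2) at $q+1$, because $N_{q+1}=4N_q$. The hypothesis on the mean holds because $|\langle v_q\rangle|=|\langle\bar v\rangle|\le L_q$.

Convergence and property (b) follow as in Proposition 5. By (7.2), the limit satisfies $\langle v\otimes v\rangle=\Theta$ at every time. Letting $q_0\to\infty$ gives the required sequence. ∎
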